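\documentclass[article,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{pf}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\par}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\m}{\mathcal}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A Short Proof of the Information Distillation Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip 3pt

\begin{abstract}
Suppose that $Y$ carries $\beta$ bits of information about a binary random variable $X$. Bhatt, Nazer, Ordentlich and Polyanskiy determined, up to constants, how much of this information survives the best $M$-level quantization of $Y$ in the worst case. We give a short, self-contained proof of their theorem, with better constants on both sides. The lower bound comes from a single dithered quantizer, analyzed in the same way for all $M$ and $\beta$. The upper bound comes from an additive channel whose noise has a cosine density. Their bounds for larger finite alphabets then follow from Jensen's inequality.
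\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a pair $(X,Y)\sim P_{XY}$, where $X$ takes values in a finite set $\m{X}$ and $Y$ in an arbitrary measurable space $\m{Y}$. The most information about $X$ that an $M$-level description of $Y$ can hold is
\begin{align*}
I(X;[Y]_M)\triangleq\sup_{f:\m{Y}\to[M]}I(X;f(Y)),
\end{align*}
where $[M]\triangleq\{1,\ldots,M\}$. Bhatt, Nazer, Ordentlich and Polyanskiy~\cite{bnop} studied its worst-case value, the information distillation function
\begin{align*}
\ID_M(K,\beta)\triangleq\inf\big\{I(X;[Y]_M)\ :\ |\m{X}|=K,\ I(X;Y)\geq\beta\big\}.
\end{align*}
They found that for $K=2$ and small $\beta$, keeping a fixed fraction of the information takes on the order of $\log(1/\beta)$ levels.

The lower bound in~\cite{bnop} is assembled from three arguments. A quantizer with geometric thresholds is used when $\beta$ is small compared with the permitted relative loss. The additive-gap theorem of Kartowsky and Tal~\cite{kt} is invoked when it is not. A second round of quantization then handles small $M$. The upper bound in~\cite{bnop} uses the theorem of Burshtein et al.~\cite{bpkn} on the structure of optimal quantizers, followed by an optimization over intervals.

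Related results have since appeared as reverse data processing inequalities. Pensia, Jog and Loh~\cite{pjl} derived one for a class of symmetric $f$-divergences from a reverse Markov inequality. Kazemi, Pensia and Jog~\cite{kpj} enlarged the class and, by comparing mutual information with a Hellinger-$\lambda$ divergence, obtained a version of the lower bound that adapts to the prior of $X$. Compton and Li~\cite[Appendix B]{cl} give a two-page account of the method of~\cite{pjl} for Hellinger distance and $M=2$. These inequalities lose a constant factor however large $M$ is, whereas the theorem of~\cite{bnop} guarantees a fraction that tends to one.

\subsection{Main Results}

We reprove~\cite[Theorem 1]{bnop} in a slightly stronger form. Set $F(0)\triangleq0$ and, for $x>0$,
\begin{align}
F(x)\triangleq\int_0^1\left(1-\frac{2v}{x}\right)^{+}dv=\begin{cases}
x/4 & x<2\\
1-1/x & x\geq2
\end{cases}.\label{eq:F}
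\end{align}

\begin{theorem}\label{thm:main}
Let $0<\beta\leq1$, let $M$ be a positive integer, and put
\begin{align*}
\Lambda\triangleq\max\left\{\log\frac{1}{\beta},1\right\},\qquad t\triangleq\frac{M-1}{\Lambda}.
\end{align*}
Then
\begin{align}
\beta\cdot F(t/6)\leq\ID_M(2,\beta)\leq\beta\cdot\min\{2\log(e)\,t,\,1\}.\label{eq:main}
\end{align}
In particular, $\beta f_{\text{lower}}(t)\leq\ID_M(2,\beta)\leq\beta f_{\text{upper}}(t)$ for the functions of~\cite{bnop},
\begin{align*}
f_{\text{lower}}(t)=\begin{cases}
t/208 & t<104\\
1-52/t & t\geq104
\end{cases},\qquad f_{\text{upper}}(t)=\min\{3t,1\}.
\end{align*}
\end{theorem}

Section~\ref{sec:binary} contains the proof, which assumes only textbook properties of mutual information. For the lower bound we keep the central idea of~\cite{bnop}: quantize the signed divergence of the posterior from the prior on a logarithmic scale, and control its range through $\beta\leq H(X)$. We change the scale to $\ln(1+D/\beta)$, where $D$ is the divergence, and shift the grid at random. Averaging over the shift produces the integral~\eqref{eq:F}, so both branches of the bound appear at once. Neither~\cite{kt} nor a second round of quantization is needed.

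For the upper bound we use a different example from~\cite{bnop}. It satisfies one inequality that is valid for every measurable cell, so the shape of the optimal quantizer plays no role. Summing this inequality over the cells gives the factor $M-1$ directly. The example also closes a gap in the derivation of the constant $3$ in the arXiv version of~\cite{bnop}; see Remark~\ref{rem:three}.

Section~\ref{sec:nonbinary} recovers the bounds of~\cite[Theorem 2]{bnop} for $|\m{X}|>2$. Companding, dithering and cosine noise are all classical, and Section~\ref{sec:connections} gives their sources.

\underline{Notation:} We write $\log$ for the binary logarithm and $\ln$ for the natural one, and measure information in bits. The binary entropy is $h(p)$, the binary divergence is $d(a\|p)=a\log\frac{a}{p}+(1-a)\log\frac{1-a}{1-p}$, and $x^+=\max\{x,0\}$. All quantizers are measurable.

\section{Properties of $I(X;Y)$ for binary $X$}\label{sec:properties}

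If $X$ is binary with $\Pr(X=1)=p$, then for any observation $W$,
\begin{align}
I(X;W)=\EE\,d\big(\Pr(X=1|W)\,\big\|\,p\big).\label{eq:posterior}
\end{align}
For equiprobable $X$ we also use a known comparison with the triangular discrimination and the Hellinger distance~\cite{topsoe,taneja}, whose proof we include.

\begin{proposition}\label{prop:sandwich}
Let $X$ be uniform on $\{-1,1\}$, and let $W$ have density $g_\pm$ with respect to a measure $\mu$ given $X=\pm1$. Then
\begin{align*}
\frac{\log e}{4}\int\frac{(g_+-g_-)^2}{g_++g_-}\,d\mu\ \leq\ I(X;W)\ \leq\ \frac{\log e}{2}\int\left(\sqrt{g_+}-\sqrt{g_-}\right)^2d\mu.
\end{align*}
\end{proposition}

\begin{pf}
For $|s|\leq1$,
\begin{align*}
\frac{s^2}{2}\leq\frac{1+s}{2}\ln(1+s)+\frac{1-s}{2}\ln(1-s)\leq1-\sqrt{1-s^2}.
\end{align*}
Indeed, the three functions and their first derivatives vanish at $0$, and their second derivatives are $1\leq(1-s^2)^{-1}\leq(1-s^2)^{-3/2}$. Substitute $s=\frac{g_+-g_-}{g_++g_-}$ and integrate against $\frac{g_++g_-}{2}\,d\mu$. By~\eqref{eq:posterior}, the middle term becomes $I(X;W)/\log e$.
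\end{pf}

\section{Bounds for binary $X$}\label{sec:binary}

\subsection{Lower Bound from a Dithered Quantizer}

\begin{theorem}\label{thm:lower}
Suppose that $|\m{X}|=2$ and $I(X;Y)=\beta>0$. For every $M$ there is a quantizer $f:\m{Y}\to[M]$ with
\begin{align*}
I(X;f(Y))\geq\beta\cdot F\left(\frac{M-1}{4\ln(2/\beta)}\right).
\end{align*}
\end{theorem}

\begin{pf}
We may assume that $M\geq2$, $\m{X}=\{0,1\}$ and $p\triangleq\Pr(X=1)\leq1/2$. The function
\begin{align}
\varphi(a)\triangleq\sign(a-p)\,\ln\left(1+\frac{d(a\|p)}{\beta}\right)\label{eq:phi}
\end{align}
is increasing on $[0,1]$. To bound its range, note that $d(a\|p)\leq\log(1/p)$ and $\beta\leq h(p)\leq p\log(e/p)$. With $x=\ln(1/p)$, this gives
\begin{align*}
\beta\cdot d(a\|p)\leq(\log e)^2(x+x^2)e^{-x}\leq(\log e)^2\left(\frac1e+\frac{4}{e^2}\right)<2.
\end{align*}
Since $\beta\leq1$, it follows that $|\varphi|\leq\ln(1+2/\beta^2)\leq2\ln(2/\beta)$.

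Let $\alpha\triangleq\Pr(X=1|Y)$, let $U$ be uniform on $[0,1]$ and independent of $(X,Y)$, and define
\begin{align}
T\triangleq\left\lfloor\frac{\varphi(\alpha)}{\Delta}+U\right\rfloor,\qquad\Delta\triangleq\frac{4\ln(2/\beta)}{M-1}.\label{eq:T}
\end{align}
For fixed $U$, the argument of the floor stays in an interval of length $M-1$, so $T$ is a quantization of $Y$ with at most $M$ levels. Each level corresponds to an interval of values of $\alpha$, and this interval contains the conditional mean $\hat\alpha\triangleq\EE[\alpha|T,U]=\Pr(X=1|T,U)$. Hence $\varphi(\alpha)$ and $\varphi(\hat\alpha)$ lie in the same cell $\big[\Delta(T-U),\,\Delta(T-U+1)\big)$.

Let $\Delta V$ be the distance from $\varphi(\alpha)$ to the left end of this cell if $\varphi(\alpha)\geq0$, and to the right end otherwise. Then
\begin{align}
|\varphi(\hat\alpha)|\geq|\varphi(\alpha)|-\Delta V.\label{eq:key}
\end{align}
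Given $Y$, the fractional part of $\varphi(\alpha)/\Delta+U$ is uniform. Therefore $V$ is uniform on $[0,1]$ and independent of $Y$. By~\eqref{eq:posterior} we have $\EE e^{|\varphi(\alpha)|}=1+I(X;Y)/\beta=2$, so exponentiating~\eqref{eq:key} and conditioning on $V$ yields
\begin{align*}
\frac{1}{\beta}\,\EE\big[d(\hat\alpha\|p)\,\big|\,V\big]\geq2e^{-\Delta V}-1\geq1-2\Delta V.
\end{align*}
The left side is also nonnegative. Averaging over $V$,
\begin{align*}
I(X;T|U)=I(X;T,U)=\EE\,d(\hat\alpha\|p)\geq\beta\int_0^1(1-2\Delta v)^+dv=\beta F(1/\Delta).
\end{align*}
Some value of $U$ does at least as well as this average, and it defines $f$.
\end{pf}

\subsection{Upper Bound from Cosine Noise}

\begin{theorem}\label{thm:upper}
Let $0<r<1$ and $\delta\triangleq2\arctan\sqrt{r}$. Let $Y=\delta X+Z$, where $X$ is uniform on $\{-1,1\}$ and $Z$ is independent of $X$ with density $\frac12\cos z$ on $[-\frac\pi2,\frac\pi2]$. Then, for every $M$,
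\begin{align*}
I(X;Y)\geq r\log\frac1r\qquad\text{and}\qquad I(X;[Y]_M)\leq2\log(e)\,(M-1)\,r.
\end{align*}
\end{theorem}

\begin{pf}
Let $g_\pm$ be the density of $Z\pm\delta$. For $|y|<\frac\pi2-\delta$ we have $g_++g_-=\cos y\cos\delta$ and $g_+-g_-=\sin y\sin\delta$. On each of the two remaining half-lines, one density vanishes and the other has mass $\sin^2\delta$. Thus
\begin{align*}
\int\frac{(g_+-g_-)^2}{g_++g_-}\,dy&=2\sin\delta\tan\delta\int_0^{\frac\pi2-\delta}(\sec y-\cos y)\,dy+2\sin^2\delta\\
&=2\sin\delta\tan\delta\,\ln\cot\frac\delta2=\frac{4r}{1-r^2}\ln\frac1r,
\end{align*}
and Proposition~\ref{prop:sandwich} gives the first claim.

For the second, fix a measurable set $A\subseteq\mathbb{R}$ and let $q(\theta)\triangleq\Pr(\theta+Z\in A)$. The density of $Z$ is Lipschitz with compact support, so differentiating it under the integral gives
\begin{align*}
q(\theta)=\frac12\int_{-\pi/2}^{\pi/2}\Ind_A(\theta+z)\cos z\,dz,\qquad q'(\theta)=\frac12\int_{-\pi/2}^{\pi/2}\Ind_A(\theta+z)\sin z\,dz.
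\end{align*}
Hence, for every angle $\omega$,
\begin{align*}
\left(q-\tfrac12\right)\cos\omega+q'\sin\omega&=\frac12\int_{-\pi/2}^{\pi/2}\left(\Ind_A(\theta+z)-\tfrac12\right)\cos(z-\omega)\,dz\\
&\leq\frac14\int_{-\pi/2}^{\pi/2}|\cos(z-\omega)|\,dz=\frac12.
\end{align*}
Maximizing over $\omega$ shows that $(q-\frac12)^2+(q')^2\leq\frac14$, that is,
\begin{align}
(q')^2\leq q(1-q).\label{eq:cell}
\end{align}
In particular $\big|(\sqrt{q+\epsilon}\,)'\big|\leq\frac12\sqrt{1-q}$ for all $\epsilon>0$. Integrating, letting $\epsilon\to0$, and applying the Cauchy--Schwarz inequality, we get
\begin{align}
\left(\sqrt{q(\delta)}-\sqrt{q(-\delta)}\right)^2\leq\frac\delta2\int_{-\delta}^{\delta}\big(1-q(\theta)\big)\,d\theta.\label{eq:hel}
\end{align}
Now take any $f:\mathbb{R}\to[M]$ and sum~\eqref{eq:hel} over the $M$ cells $A=f^{-1}(i)$. Their probabilities add up to $1$ for each $\theta$, so the right sides add up to $(M-1)\delta^2\leq4(M-1)r$. Proposition~\ref{prop:sandwich} with $W=f(Y)$ gives the second claim.
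\end{pf}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $X$ is binary and $I(X;Y)=\beta'\geq\beta$. Then $4\ln(2/\beta')\leq8\ln(2)\Lambda\leq6\Lambda$. As $F$ is increasing, Theorem~\ref{thm:lower} gives $I(X;[Y]_M)\geq\beta F(t/6)$, which is the lower bound in~\eqref{eq:main}.

For the upper bound, $\ID_1(2,\beta)=0$, and a uniform bit erased with probability $1-\beta$ shows that $\ID_M(2,\beta)\leq\beta$. This settles $\beta>1/2$, where $t=M-1$ is an integer. For $\beta\leq1/2$, apply Theorem~\ref{thm:upper} with $r=\beta/\Lambda$. Since $r\leq\beta$, we have $I(X;Y)\geq r\log(1/\beta)=\beta$, while $I(X;[Y]_M)\leq2\log(e)\,t\beta$.

The last assertion of the theorem holds because $f_{\text{lower}}(t)=F(t/52)\leq F(t/6)$ and $2\log e<3$.\ \rule{0.5em}{0.5em}

\begin{remark}[The constant $3$]\label{rem:three}
The arXiv version of~\cite{bnop} reaches $f_{\text{upper}}$ by using $1+c/\log(1/\beta)\geq1+c$, with $c=\log(e\log(e)/2)>0$, in the range $\beta<1/2$, where the inequality goes the other way. Without this step the argument gives $4\log e\approx5.77$ in place of $3$, and the example used there cannot give less. In that example $S=2\Pr(X=1|Y)-1$ is symmetric, with $\Pr(|S|\geq s)=r/s^2$ for $\sqrt r\leq s\leq1$. Hence $\EE|S|=2\sqrt r-r$. As $r\to0$, the sign of $S$ retains $(2+o(1))\,r\log e$ bits out of $I(X;Y)=(\frac12+o(1))\,r\log\frac1r$. Theorem~\ref{thm:upper} shows that the bound stated in~\cite{bnop} is nevertheless correct.
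\end{remark}

\section{Bounds for $|\m{X}|>2$}\label{sec:nonbinary}

The reduction to the binary case below is the ``one-hot'' encoding of~\cite{bnop}. It becomes shorter here because the bound of Theorem~\ref{thm:lower} is convex in $\beta$.

\begin{theorem}\label{thm:nonbinary}
Let $m\geq2$, $0<\beta\leq\log(m+1)$ and $k\in[m]$. For every positive integer $N$,
\begin{align*}
\ID_{N^k}(m+1,\beta)\geq\frac{k}{m}\,\beta\cdot F\left(\frac{N-1}{4\ln(2m/\beta)}\right).
\end{align*}
\end{theorem}

\begin{pf}
Assume $N\geq2$. Put $\Phi(0)\triangleq0$ and, for $0<b\leq1$,
\begin{align*}
\Phi(b)\triangleq b\cdot F\left(\frac{N-1}{4\ln(2/b)}\right)=\int_0^1\left(b+\frac{8v}{N-1}\,b\ln\frac b2\right)^+dv.
\end{align*}
This function is convex, nonnegative and zero at the origin. It is therefore nondecreasing, and $p\,\Phi(b)\geq\Phi(pb)$ for $p\in[0,1]$.

Take $\m{X}=[m+1]$ and $I(X;Y)\geq\beta$. Let $A_i\triangleq\Ind_{\{X=i\}}$, $p_i\triangleq\Pr(X\geq i)$ and $I_i\triangleq I(A_i;Y|X\geq i)$, with $I_i=0$ if $p_i=0$. By the chain rule, $I(X;W)=\sum_{i=1}^mp_i\,I(A_i;W|X\geq i)$ for every $W$. In particular, some set $\m{S}\subseteq[m]$ of size $k$ has $\sum_{i\in\m{S}}p_iI_i\geq k\beta/m$. For $i\in\m{S}$, let $f_i$ be the $N$-level quantizer of Theorem~\ref{thm:lower} for the law of $(A_i,Y)$ given $X\geq i$ (a constant if $I_i=0$). Then $f=(f_i)_{i\in\m{S}}$ has $N^k$ levels. By data processing and Jensen's inequality,
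\begin{align*}
I(X;f(Y))\geq\sum_{i\in\m{S}}p_i\Phi(I_i)\geq\sum_{i\in\m{S}}\Phi(p_iI_i)\geq k\,\Phi(\beta/m),
\end{align*}
which is the claim.
\end{pf}

To compare with~\cite[Theorem 2]{bnop}, let $\ell\triangleq\log(2m/\beta)\geq1$, so that $4\ln(2m/\beta)\leq3\ell$. Theorem~\ref{thm:nonbinary} implies that for all $M$ and all $k\in[m]$,
\begin{align}
\frac{\ID_M(m+1,\beta)}{\beta}\geq\max\left\{\frac1m\min\left\{\frac{M-1}{12\ell},\frac12\right\},\ \frac km\left(1-\frac{6\ell}{M^{1/k}}\right)\right\}.\label{eq:nonbin}
\end{align}
The first term comes from $k=1$, $N=M$ and $F(x)\geq\min\{x/4,1/2\}$. The second is positive only if $M^{1/k}>6$. In that case take $N=\lfloor M^{1/k}\rfloor$, and use $N-1\geq M^{1/k}/2$ and $F(x)\geq1-1/x$.

The lower bounds $a_0,\ldots,a_{m-1}$ of~\cite{bnop} are the terms in~\eqref{eq:nonbin} with $12$, $6$ and $\ell$ replaced by $208$, $52$ and $\log(m^2/\beta)\geq\ell$. The remaining one is $a_m=(1-x^{2/3})^2$ with $x=52\log(em/\beta)/M^{1/m}$, which must be read as applying only when $x\leq1$. There $a_m\leq1-x$, so it follows from~\eqref{eq:nonbin} with $k=m$. As in~\cite{bnop}, the upper bound for $\beta\leq1$ is inherited from Theorem~\ref{thm:main}, since a letter of $\m{X}$ can be split at random without changing $I(X;Y)$ or $I(X;f(Y))$. For $\beta>1$ an erasure channel suffices.

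\section{Connections to Companding and Fisher Information}\label{sec:connections}

The map~\eqref{eq:phi} is the $\mu$-law compressor of telephony~\cite{smith}, applied to the signed divergence. Companders were used to quantize probability vectors under divergence loss by Adler, Tang and Polyanskiy~\cite{atp}. The independence of $V$ and $Y$ in the proof of Theorem~\ref{thm:lower} is the standard property of uniform dither~\cite{schuchman}. Here it allows the positive part to be taken after averaging over $Y$, which is why the quantizer~\eqref{eq:T} remains effective even for $M=2$.

Inequality~\eqref{eq:cell} says that one bit about $\theta+Z$ carries Fisher information at most $1$ about $\theta$. Summed over the cells, it says that $M$ levels carry at most $M-1$. Cell-by-cell bounds on quantized Fisher information were developed in general by Barnes, Han and \"Ozg\"ur~\cite{bho}. Thresholds attain equality in~\eqref{eq:cell}, and thresholding $\theta+Z$ is the sine quantizer of Chen and Varshney~\cite{cv}; see also~\cite{kcv}. Without quantization, the Fisher information diverges logarithmically because the density vanishes linearly at its endpoints, a situation studied by Woodroofe~\cite{woodroofe}. This contrast is the source of the factor $\log(1/\beta)$ in Theorem~\ref{thm:main}.

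\end{document}
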